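\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BV}{\mathfrak{B}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}

\title{Analyticity and length correlation for geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a closed oriented surface of genus at least two. We prove
that entropy is real-analytic on the space of filling geodesic
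currents of $S$, that all their Manhattan curves are real-analytic,
and that their zeta functions are meromorphic on the right half-plane.
The last two statements apply to arbitrary Riemannian metrics on $S$.
We also determine exactly which pairs of filling currents satisfy the
correlation asymptotics of Schwartz and Sharp. This answers two
questions of Jyothis and Mart\'{\i}nez-Granado.
\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two,
$\Gamma=\pi_1(S)$, and $\cP$ the set of primitive conjugacy classes of
$\Gamma$. Given two length functions $\ell_1,\ell_2$ on $\cP$, their
\textit{Manhattan curve} \cite{bu} is the graph of
\begin{equation}\label{eqn:manhattan}
\theta(t):=\inf\Big\{s\in\R\,:\,\sum_{\gamma\in\cP}
e^{-s\ell_1(\gamma)-t\ell_2(\gamma)}<\infty\Big\}.
\end{equation}
If $\ell_1,\ell_2$ come from distinct points of Teichm\"uller space,
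then $\theta$ is real-analytic by a theorem of Sharp \cite{sh}. By a
theorem of Schwartz and Sharp \cite{ss}, the number of classes having
both lengths in $(x,x+\epsilon)$ is then asymptotic to
$Ce^{Mx}/x^{3/2}$, for some $M\in(0,1)$.

Bonahon's geodesic currents \cite{bo} provide a much larger supply of
length functions, the intersection numbers
$\ell_\mu(\gamma):=i(\mu,\gamma)$. These include the lengths defined
by negatively curved metrics \cite{ot}, by quadratic differentials
\cite{dlr}, and by Hitchin and maximal representations \cite{mz}. For
two arbitrary filling currents, $\theta$ is $C^1$ by work of Cantrell
and Tanaka \cite{ct1}. It is analytic for pairs of strongly hyperbolic
metrics and for pairs of word metrics \cite{ct2}, and entropy is
analytic on spaces of Anosov representations \cite{bcls}. Jyothis and
Mart\'{\i}nez-Granado proved a correlation theorem for a special class
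of currents (Theorem 7.14 of \cite{jm}), and asked whether it holds
for all non-proportional filling currents. They pointed out that in
this generality $\theta$ was not known to be $C^2$, and raised the
problem of its regularity (Question 7.20 of \cite{jm}). The difficulty
is that the usual thermodynamic formalism requires H\"older
potentials, whereas the potential of a current may have a dense set of
discontinuities.

To state our answers, let $\cC$ be the Banach space of \textit{signed}
currents, with the total variation norm (\S\ref{subsec:cocycle}). Call
an element of $\cC$ \textit{integral} if it is a finite linear
combination of closed geodesics with integer coefficients, of either
sign; zero is allowed. Let $\ell_0$ be the length function of a fixed
hyperbolic metric, and consider the open cone
$$
\cU:=\Big\{\mu\in\cC\,:\,\inf_{\gamma\in\cP}
\ell_\mu(\gamma)/\ell_0(\gamma)>0\Big\}.
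$$
Since $i$ is continuous and the space of projective currents is
compact \cite{bo}, $\cU$ contains every filling current. For
$\mu\in\cU$, the \textit{entropy} $h(\mu)$ is the abscissa of
convergence of
$$
\zeta_\mu(s):=\prod_{\gamma\in\cP}
\big(1-e^{-s\ell_\mu(\gamma)}\big)^{-1}.
$$

\begin{thm}\label{thm:analytic}
i): The entropy is real-analytic on $\cU$. At every $\mu\in\cU$ the
Hessian of $1/h$ is negative semidefinite, with kernel $\R\mu$.

ii): For any $\mu_1,\mu_2\in\cU$, the function $\theta$ associated to
$\ell_{\mu_1},\ell_{\mu_2}$ is real-analytic on $\R$. Unless $\mu_1$
and $\mu_2$ are proportional, $\theta''>0$ everywhere.

iii): For any $\mu\in\cU$, $\zeta_\mu$ extends to a meromorphic
function without zeros on $\{\operatorname{Re}s>0\}$, with a simple
pole at $h(\mu)$. Unless $\mu$ is a real multiple of an integral
current, there is no other pole with
$\operatorname{Re}s\ge h(\mu)$.
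\end{thm}

The correlation asymptotics do not always hold, but the only
obstruction is arithmetic:

\begin{thm}\label{thm:correlation}
Let $\mu_1,\mu_2$ be non-proportional filling currents, scaled to have
entropy one, and set
$$
\mathcal N_\epsilon(x):=\#\big\{\gamma\in\cP\,:\,
\ell_{\mu_1}(\gamma),\,\ell_{\mu_2}(\gamma)\in(x,x+\epsilon)\big\}.
$$
Then $M:=\min_t\big(t+\theta(t)\big)$ lies in $(0,1)$, and the
following alternative holds.

i): If no real combination $b_1\mu_1+b_2\mu_2$ with $b_1+b_2\ne0$ is
integral, then for every $\epsilon>0$ there is $C_\epsilon>0$ such
that
$$
\mathcal N_\epsilon(x)\sim C_\epsilon\,\frac{e^{Mx}}{x^{3/2}}
\qquad(x\rightarrow+\infty).
$$

ii): Otherwise, for every sufficiently small $\epsilon$ there are
arbitrarily large $x$ with $\mathcal N_\epsilon(x)=0$.
\end{thm}

In particular, i) applies to any two non-proportional filling currents
without atoms, while ii) applies whenever $\mu_1$ is a multiple of a
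filling closed curve. The lengths of shortest loops for any Riemannian
metric are given by a current (Proposition \ref{prop:riemannian}), so
we also obtain:

\begin{cor}\label{cor:riemannian}
The Manhattan curve of any two smooth Riemannian metrics on $S$ is
real-analytic. For any such metric, the zeta function formed with the
least length in each primitive free homotopy class is meromorphic on
$\{\operatorname{Re}s>0\}$. No assumption on curvature or on conjugate
points is needed.
\end{cor}

The main observation is that the Busemann cocycle of a current is an
integral of step functions on the circle at infinity. It therefore has
bounded variation, and a single finite measure dominates the
derivatives of all its Birkhoff sums along inverse branches
(Proposition \ref{prop:potential}). We combine this with the boundary
map of Bowen, Series, Adler and Flatto \cite{bs}, \cite{af}, and with
the theory of transfer operators on functions of bounded variation,
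due to Hofbauer, Keller and Baladi \cite{hk}, \cite{bk}. We need an
exact correspondence of periodic orbits, and estimates that are
uniform in the current, so we include proofs of the required parts of
both theories. The passage to Theorem \ref{thm:correlation} is a local
limit argument of the kind used in \cite{la}, \cite{bl}.

\section{Preliminaries}

We shall denote by $\HH$ the Poincar\'e disc and by $S^1$ its
boundary, oriented counterclockwise. Thus $[p,q)$ is the arc running
from $p$ to $q$ which contains $p$ but not $q$. For $K\subseteq\HH$,
$\cG(K)$ is the set of unoriented complete geodesics meeting $K$. The
attracting and repelling fixed points of a hyperbolic isometry
$\gamma$ are $\gamma^+$ and $\gamma^-$. The letters $c,C$ stand for
positive constants which may change from line to line.

\subsection{The boundary map}

Let $D\subseteq\HH$ be the regular right-angled polygon with
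$N:=4-4\chi(S)\ge12$ sides and center $o$. There is a side pairing of
$D$ whose quotient is $S$ \cite{af}. Since currents and intersection
numbers do not depend on the hyperbolic structure, we may assume that
$\Gamma$ is the resulting Fuchsian group. It acts simply transitively
on the \textit{tiles} $\gamma D$. Four tiles meet at each vertex, so
their sides line up into complete geodesics, called \textit{walls}.

Let $W_i$, $i\in\Z/N$, be the walls bounding $D$, in counterclockwise
order. Let $s_iD$ be the tile adjacent to $D$ across $W_i$, and
$[a_i,b_i)$ the arc cut off by $W_i$ on the side away from $D$. As
$W_{i-1}$ and $W_{i+1}$ are both perpendicular to $W_i$, the points
$a_i,b_{i-1},a_{i+1},b_i$ occur in this order. The $2N$
\textit{basic arcs}
$$
A_i:=[a_i,b_{i-1}),\qquad B_i:=[b_{i-1},a_{i+1})
$$
partition $S^1$. Set $I_i:=A_i\cup B_i$.

\begin{defn}
The \textit{boundary map} $f:S^1\rightarrow S^1$ is given by
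$f=s_i^{-1}$ on $I_i$. For $\xi\in S^1$, the self-map $T_\xi$ of the
set of tiles is defined by $T_\xi D:=s_iD$ if $\xi\in I_i$, together
with $T_{\gamma\xi}\circ\gamma=\gamma\circ T_\xi$ for
$\gamma\in\Gamma$. We write $T_\xi^nD=\gamma_n(\xi)D$, so that
$f^n(\xi)=\gamma_n(\xi)^{-1}\xi$.
\end{defn}

Suppose that $s_i^{-1}W_i=W_j$; the map $i\mapsto j$ is a permutation.
The walls $W_{i\pm1}$ also bound $s_iD$, and $s_i^{-1}$ takes them to
$W_{j\mp1}$. Hence
\begin{equation}\label{eqn:markov}
f(A_i)=[b_j,b_{j+1}),\qquad f(B_i)=[b_{j+1},a_{j-1}),\qquad
s_i^{-1}A_{i+1}=I_{j-1}.
\end{equation}
In particular, $f$ maps each basic arc onto a union of basic arcs.
Moreover, $f(A_i)\supseteq B_{j+1}$, each $f(B_i)$ contains $N-3\ge9$
of the arcs $B_k$, and a given basic arc is omitted by at most four of
the sets $f(B_k)$. Therefore
\begin{equation}\label{eqn:mixing}
f^3(J)=S^1\quad\text{for every basic arc }J.
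\end{equation}

A word $J_0\cdots J_{n-1}$ in the basic arcs is \textit{admissible} if
$J_{k+1}\subseteq f(J_k)$ for all $k<n-1$, and \textit{cyclic} if in
addition $J_0\subseteq f(J_{n-1})$. We identify an admissible word
with the $n$-\textit{cylinder} $w=\bigcap_kf^{-k}(J_k)$. This is a
half-open arc on which $\gamma_n$ has a constant value $\gamma_w$, and
$f^n(w)=f(J_{n-1})$.

\begin{lem}\label{lem:coding}
i): For every $\xi\in S^1$, the tiles $T_\xi^nD$ converge to $\xi$,
and the cylinders containing $\xi$ shrink to $\xi$. There is $R>0$
such that the ray $[o,\xi)$ passes within distance $R$ of
$\gamma_n(\xi)o$, for all $\xi$ and $n$.

ii): For any $\xi$ and any tiles $Q,Q'$, there are $k,m\ge0$ with
$T_\xi^kQ=T_\xi^mQ'$.

iii): If $f^n(\xi)=\xi$, then $\xi=\gamma_n(\xi)^+$. Sending a point
$\xi$ of least period $n$ to $\gamma_n(\xi)$ induces a bijection from
the periodic orbits of $f$ onto $\cP$. The period $|\gamma|$
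corresponding to $\gamma\in\cP$ satisfies
$c\,\ell_0(\gamma)\le|\gamma|\le C\,\ell_0(\gamma)$.

iv): An $n$-cylinder contains at most one fixed point of $f^n$, and
none unless it is cyclic. For each $n$, at most $2N$ cyclic
$n$-cylinders contain none.
\end{lem}

\textit{Proof.} i): Each step crosses a wall into the side whose
half-open arc contains $\xi$. Thus no wall is crossed twice, and the
tiles form a geodesic in the dual graph of the tiling. The $n$-th wall
crossed bounds a half-plane which contains $T_\xi^nD$ but not $o$, and
whose arc contains the $n$-cylinder of $\xi$. Since the walls are
locally finite, the Euclidean diameters of these half-planes tend to
zero. The existence of $R$ follows from the Morse lemma, the dual
graph being quasi-isometric to $\HH$.

ii): The conclusion is an equivalence relation on tiles, so we may
assume that $Q,Q'$ are adjacent, and then that $Q=D$, $Q'=s_iD$ and
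$\xi\in[a_i,b_i)$. If $\xi\in I_i$, then $T_\xi Q=Q'$. If not,
$\xi\in A_{i+1}$, and by (\ref{eqn:markov}) both tiles are moved
across $W_{i+1}$. Their images are again adjacent across $W_i$, and we
repeat the argument. If the second case occurred forever, all the
tiles $T_\xi^nD$ would abut $W_i$, and $\xi$ would be an endpoint of
$W_i$ by i). But $A_{i+1}$ contains neither $a_i$ nor $b_i$.

iii): If $f^n(\xi)=\xi$, then $\gamma_{kn}(\xi)=\gamma_n(\xi)^k$. By
i) and its proof, $\xi=\gamma_n(\xi)^+$ and $n$ is comparable to the
translation length of $\gamma_n(\xi)$. Points of one periodic orbit
give conjugate elements. By ii), periodic points in the same
$\Gamma$-orbit lie in the same $f$-orbit.

Now let $\gamma$ be primitive, and $\xi=\gamma^+$. Applying ii) to $D$
and $\gamma D$, we get $T_\xi^kD=\gamma T_\xi^mD$. Here $k\neq m$
because $\Gamma$ acts freely. If $k<m$, the tiles
$\gamma^{-l}T_\xi^kD$ would converge to $\xi$ as $l\rightarrow+\infty$,
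which is false. So $k>m$. Writing $T_\xi^mD=\delta D$, we see that
$\delta^{-1}\xi$ is fixed by $f^{k-m}$, and that
$\gamma_{k-m}(\delta^{-1}\xi)=\delta^{-1}\gamma\delta$. As $\gamma$ is
primitive, $k-m$ is the least period. Hence $\Gamma\gamma^+$ contains
exactly one periodic orbit, and this orbit is sent to the class of
$\gamma$. Every periodic point is $\gamma^+$ for some primitive
$\gamma$, so iii) follows.

iv): The only possible fixed point in $w$ is $\gamma_w^+$. If $w$ is
not cyclic, $w\cap f^n(w)=\emptyset$. If $w$ is cyclic with first
letter $[p,q)$, then $\gamma_w$ maps $[p,q)$ into $w$, and so has a
fixed point in $[p,q]$. Either this point lies in $w$, or it is $q$,
in which case $w$ is the last $n$-cylinder in $[p,q)$. \hfill$\square$

\medskip

By (\ref{eqn:mixing}), we may fix $k_0$ such that any two basic arcs
can be joined into an admissible word, by inserting $k_0$ letters, in
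more than $2N$ ways. By iv), every $n$-cylinder then contains a fixed
point of $f^{n+k_0}$.

\subsection{The potential of a signed current}\label{subsec:cocycle}

A \textit{geodesic current} is a $\Gamma$-invariant positive Radon
measure on $\cG(\HH)$. A primitive closed geodesic is identified with
the counting measure on its lifts. The space $\cC$ consists of the
differences of currents, with the norm $\|\sigma\|:=|\sigma|(\cG(D))$,
and $\cC_{\mathbb C}$ is its complexification. For
$\sigma\in\cC_{\mathbb C}$ and $\gamma\neq1$, $\ell_\sigma(\gamma)$ is
the $\sigma$-measure of the set of geodesics crossing $[x,\gamma x)$
transversally, where $x$ is any point on the axis of $\gamma$.

A geodesic $g$ with endpoints $p,q$ bounds two open half-planes, to
which we assign the arcs $[p,q)$ and $[q,p)$. Given $\xi\in S^1$, let
$\chi_{g,\xi}$ be the function on $\HH\cup S^1$ equal to $1$ on the
arc containing $\xi$ and on its half-plane, to $1/2$ on $g$, and to
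$0$ elsewhere.

\begin{defn}
For $\sigma\in\cC_{\mathbb C}$, $x,y\in\HH$ and $\xi\in S^1$, set
$$
b_\sigma(x,y;\xi):=\int\big(\chi_{g,\xi}(y)-\chi_{g,\xi}(x)\big)\,
d\sigma(g).
$$
The \textit{potential} of $\sigma$ is given by
$\varphi_\sigma(\xi):=b_\sigma(o,s_io;\xi)$ for $\xi\in I_i$. Its
Birkhoff sums are $\varphi_\sigma^n:=\sum_{k<n}\varphi_\sigma\circ f^k$.
\end{defn}

The integrand vanishes unless $g$ meets $[x,y]$. Clearly $b_\sigma$ is
invariant under the diagonal action of $\Gamma$, and
$b_\sigma(x,y;\xi)+b_\sigma(y,z;\xi)=b_\sigma(x,z;\xi)$. Therefore
\begin{equation}\label{eqn:birkhoff}
\varphi_\sigma^n(\xi)=b_\sigma\big(o,\gamma_n(\xi)o;\xi\big).
\end{equation}
The counting measure $\mathsf w$ on the walls is an integral current,
and $\varphi_{\mathsf w}\equiv1$.

Cutting at $a_1$, we identify $S^1$ with $[0,1)$. Let $\BV$ be the
space of right-continuous complex functions of bounded variation on
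$[0,1)$, with the norm $\|u\|:=|u(0)|+\var u$. Multiplication is
continuous on $\BV$. The relation $u(x)=du([0,x])$ defines an isometry
$u\mapsto du$ onto the space of complex measures on $[0,1)$.

\begin{prop}\label{prop:potential}
i): $\sigma\mapsto\varphi_\sigma$ is a bounded linear map
$\cC_{\mathbb C}\rightarrow\BV$.

ii): $b_\sigma(x,\gamma x;\gamma^+)=\ell_\sigma(\gamma)$ for all
$x\in\HH$ and $\gamma\neq1$. In particular,
$\varphi^n_\sigma(\xi)=\ell_\sigma(\gamma_n(\xi))$ if $f^n(\xi)=\xi$.

iii): There is a positive measure $\kappa_\sigma$ on $S^1$, of mass at
most $C\|\sigma\|$, such that for every $n$, every $n$-cylinder $w$
and every arc $[\xi,\xi']\subseteq f^n(w)$,
$$
\big|\varphi_\sigma^n(\gamma_w\xi)-\varphi_\sigma^n(\gamma_w\xi')\big|
\le\kappa_\sigma\big((\xi,\xi']\big).
$$
\end{prop}

\textit{Proof.} i): As a function of $\xi$, each integrand is a
right-continuous step function of modulus at most $1$, with at most
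two jumps. Integration preserves the bound on the variation, and it
preserves right-continuity by dominated convergence. Finally,
$|\sigma|(\cG(K))\le C_K\|\sigma\|$ for every compact $K$.

ii): By additivity and invariance, the left hand side does not depend
on $x$. Take $x$ on the axis. A geodesic crossing the interior of
$[x,\gamma x]$ contributes $1$, one crossing at an endpoint
contributes $1/2$, and the axis contributes $0$. The sets of geodesics
crossing at the two endpoints have the same measure.

iii): Let $K$ be the closed ball of radius $R$ about $o$, and set
$y:=\gamma_w^{-1}o$. For $\xi\in f^n(w)$ we have
$\varphi_\sigma^n(\gamma_w\xi)=b_\sigma(y,o;\xi)$ by
(\ref{eqn:birkhoff}), and the ray $[y,\xi)$ meets $K$ by Lemma
\ref{lem:coding}. Suppose that $g$ meets $[y,o]$ but not $K$. Then
each such ray starts outside the open half-plane bounded by $g$ that
contains $K$, and enters it. So $\xi$ lies in the interior of the arc
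of that half-plane, and the contribution of $g$ is independent of
$\xi\in f^n(w)$. The contribution of a geodesic $g\in\cG(K)$ changes
by at most $2$ from $\xi$ to $\xi'$, and does not change unless $g$
has an endpoint in $(\xi,\xi']$. We may thus take
$\kappa_\sigma(E):=2\int_{\cG(K)}\#(\partial g\cap E)\,d|\sigma|(g)$.
\hfill$\square$

\medskip

By iii), $\varphi_\sigma^n$ has variation at most $C\|\sigma\|$ on
every $n$-cylinder. Comparing with a fixed point of $f^{n+k_0}$ in the
cylinder, we obtain for each $\mu\in\cU$ constants such that
\begin{equation}\label{eqn:positive}
\varphi_\mu^n\ge cn-C\qquad(n\ge1).
\end{equation}

\subsection{Currents with integer lengths}

The following is a variant of Otal's recovery of a current from its
lengths \cite{ot}.

\begin{prop}\label{prop:integral}
If $\sigma\in\cC$ and $\ell_\sigma$ takes integer values, then
$2\sigma$ is integral. In particular, $\ell_\sigma=0$ implies
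$\sigma=0$.
\end{prop}

\textit{Proof.} Call a point of $S^1$ \textit{generic} if the
geodesics ending there form a $|\sigma|$-null set. All but countably
many points are generic. Let $p^+,p^-,q^-,q^+$ be distinct generic
points, in this cyclic order. Since axes are dense in $\cG(\HH)$, by
taking high powers we find $\alpha_n,\beta_n\in\Gamma$ such that
$\alpha_n^\pm$ and $\alpha_n^{\pm1}o$ tend to $p^\pm$, while
$\beta_n^\pm$ and $\beta_n^{\pm1}o$ tend to $q^\pm$. Then
$\alpha_n\rightarrow p^+$ locally uniformly away from $p^-$, and
$\beta_n\rightarrow q^+$ locally uniformly away from $q^-$. It follows
that $\xi_n:=(\alpha_n\beta_n)^+\rightarrow p^+$ and
$\eta_n:=\beta_n\xi_n=\alpha_n^{-1}\xi_n\rightarrow q^+$. By
Proposition \ref{prop:potential}, the integer
$\ell_\sigma(\alpha_n\beta_n)-\ell_\sigma(\alpha_n)-\ell_\sigma(\beta_n)$
equals
\begin{align*}
&\big[b_\sigma(\alpha_n^{-1}o,o;\eta_n)
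-b_\sigma(\alpha_n^{-1}o,o;\alpha_n^+)\big]\\
&\qquad+\big[b_\sigma(\beta_n^{-1}o,o;\xi_n)
-b_\sigma(\beta_n^{-1}o,o;\beta_n^+)\big].
\end{align*}
A geodesic contributes to the first bracket only if it meets
$[\alpha_n^{-1}o,o]$ and puts $\eta_n,\alpha_n^+$ in different arcs.
Since $p^-\ne p^+,q^+$, these geodesics stay in a compact set. The
same holds for the second bracket. By dominated convergence the sum
tends to $\int\big(e_g(p^-)-e_g(q^-)\big)\,d\sigma(g)$, where
$e_g:=\chi_{g,p^+}-\chi_{g,q^+}$. Off a null set, this integrand is
$2$ on the box $B$ of geodesics joining $(p^-,q^-)$ to $(q^+,p^+)$,
and $0$ elsewhere. Thus $2\sigma(B)\in\Z$ for every box with generic
corners.

Shrinking such boxes to a geodesic $g$ gives $2\sigma(\{g\})\in\Z$.
Choose a box $B\ni g$ with $|\sigma|(B\setminus\{g\})<1/2$. On generic
sub-boxes of $B$, the measure $2\sigma-2\sigma(\{g\})\delta_g$ takes
integer values of modulus less than $1$. Hence it vanishes on $B$. So
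$2\sigma$ is a locally finite sum of atoms with integer weights. Only
finitely many of these geodesics meet $D$, so they are the lifts of
finitely many closed geodesics. For the last statement, apply this to
all real multiples of $\sigma$. \hfill$\square$

\subsection{Riemannian metrics}

Given a smooth Riemannian metric on $S$, let $d$ be the lifted
distance on the disc, and set
$\ell_d(\gamma):=\lim_nd(o,\gamma^no)/n$. It is classical that on an
orientable surface this is the least length of a loop in the class of
$\gamma$. The next statement is used only for Corollary
\ref{cor:riemannian}, and is not new: a more general duality theorem
is due to Mart\'{\i}nez-Granado and Thurston \cite{mt}, and for the
uniqueness of horofunctions see \cite{sc}. We give a short proof.

\begin{prop}\label{prop:riemannian}
There is a current $\mu\in\cU$ with $\ell_\mu=\ell_d$.
\end{prop}

\textit{Proof.} The distance $d$ is bi-Lipschitz to the hyperbolic
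one, so the Morse lemma applies to its minimizing segments and rays.
Two distinct minimizing rays from a point $x$ never meet again. If
they have the same endpoint $\xi\in S^1$, they bound an open region,
and the regions obtained from different $\xi$ are disjoint. For fixed
$x$, this therefore happens for countably many $\xi$. The set of such
pairs $(x,\xi)$ is $\sigma$-compact. By Fubini's theorem, for almost
every $\xi$ there is at most one ray to $\xi$ from almost every $x$.

Fix such a $\xi$, and let $u$ be a subsequential limit of
$d(\cdot,p)-d(o,p)$ as $p\rightarrow\xi$. It is $1$-Lipschitz, and
from every $x$ it decreases at unit rate along some minimizing ray to
$\xi$. This determines $\nabla u$ almost everywhere, hence $u$. So the
$\Gamma$-invariant set $\Omega$ of those $\xi$ for which the full
limit exists is dense in $S^1$.

For distinct $\xi,\eta\in\Omega$, the limit
$$
G(\xi,\eta):=\lim_{p\rightarrow\xi,\ q\rightarrow\eta}
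\big(d(p,q)-d(o,p)-d(o,q)\big)
$$
exists, because $d(p,q)$ is the minimum of $d(\cdot,p)+d(\cdot,q)$
over a fixed compact set. Being an unrestricted limit, $G$ is
continuous. For $\xi,\xi',\eta,\eta'\in\Omega$ in cyclic order, assign
to the box $[\xi,\xi')\times[\eta,\eta')$ the number
$$
\tfrac12\big(G(\xi,\eta)+G(\xi',\eta')-G(\xi,\eta')-G(\xi',\eta)\big).
$$
It is independent of $o$, hence $\Gamma$-invariant. It is symmetric in
the two arcs, and additive in each. It is non-negative by the triangle
inequality, since segments approximating the two diagonals must cross.
The Lebesgue-Stieltjes construction therefore yields a current $\mu$
with these masses.

Given $\gamma\ne1$, choose $\xi,\eta\in\Omega$ on opposite sides of
its axis. Let $B_n$ be the box of geodesics joining the arc between
$\xi$ and $\gamma^n\xi$ to the arc between $\eta$ and $\gamma^n\eta$.
Cutting both arcs into $n$ fundamental domains for $\gamma$ gives
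$\mu(B_n)=\sum_{|k|<n}(n-|k|)\,m_k$, where $m_k\ge0$ and
$\sum_{k\in\Z}m_k=\ell_\mu(\gamma)$. Thus
$\mu(B_n)/n\rightarrow\ell_\mu(\gamma)$. On the other hand, $-G/2$
equals the distance from $o$ to the corresponding geodesic, up to a
bounded error. Hence
$$
\mu(B_n)=-\tfrac12\,G(\gamma^n\xi,\gamma^n\eta)+O(1)
=d(o,\gamma^no)+O(1).
$$
So $\ell_\mu=\ell_d\ge c\,\ell_0$. \hfill$\square$

\section{The asymptotics of periodic orbit sums}

For $\sigma\in\cC_{\mathbb C}$, we shall estimate the sums
$$
Z_n(\sigma):=\sum_{f^n(\xi)=\xi}e^{-\varphi_\sigma^n(\xi)}
=\sum_{\gamma\in\cP,\ k\ge1,\ k|\gamma|=n}
|\gamma|\,e^{-k\ell_\sigma(\gamma)}
$$
by means of the transfer operator
$$
L_\sigma u(\xi):=\sum_{f(\eta)=\xi}e^{-\varphi_\sigma(\eta)}u(\eta).
$$
This is a bounded operator on $\BV$, which depends holomorphically on
$\sigma$. For an $n$-cylinder $w$, set
$G_w:=\sup_w|e^{-\varphi_\sigma^n}|$. The sequence $r_n:=\max_wG_w$ is
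submultiplicative, and
$$
r(\sigma):=\lim_nr_n^{1/n}=\inf_nr_n^{1/n}
$$
depends only on $\operatorname{Re}\sigma$. The function
$L_\sigma^n(1_wu)$ equals $(e^{-\varphi^n_\sigma}u)\circ\gamma_w$ on
$f^n(w)$, and vanishes elsewhere. By Proposition \ref{prop:potential},
\begin{equation}\label{eqn:branch}
\|L_\sigma^n(1_wu)\|\le C\,G_w\,\big(\sup\nolimits_w|u|+\var_wu\big),
\qquad
\big|d(L_\sigma^n1_w)\big|\le r_n\,\kappa_\sigma'.
\end{equation}
Here $\kappa'_\sigma$ is $\kappa_\sigma$ plus an atom of mass $2$ at
each $a_i$ and $b_i$. The constant $C$ and the mass of
$\kappa'_\sigma$ are bounded on bounded subsets of $\cC_{\mathbb C}$.

In every $n$-cylinder $w$ choose a point $\xi_w$, taking the fixed
point of $f^n$ when there is one. Set $E_nu:=\sum_wu(\xi_w)1_w$, the
sum being over $n$-cylinders. Summing the first estimate in
(\ref{eqn:branch}), applied to $u-u(\xi_w)$, gives
\begin{equation}\label{eqn:finite-rank}
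\|L_\sigma^n(1-E_n)\|\le C\,r_n.
\end{equation}
As $E_n$ has finite rank, the spectrum of $L_\sigma$ in
$\{|z|>r(\sigma)\}$ consists of isolated eigenvalues of finite
multiplicity.

\begin{prop}\label{prop:perron}
Let $\sigma,\tau\in\cC$, and let $\lambda=e^{P(\sigma)}$ be the
spectral radius of $L_\sigma$.

i): $r(\sigma)<\lambda$. The number $\lambda$ is an algebraically
simple eigenvalue of $L_\sigma$, and the rest of the spectrum lies in
a smaller disc.

ii): If $\lambda$ is an eigenvalue of $L_{\sigma+i\tau}$, then
$\ell_\tau$ takes values in $2\pi\Z$.

iii): $P$ is real-analytic on $\cC$. There is a positive $f$-invariant
functional $m_\sigma$ on $\BV$, with $m_\sigma(1)=1$, such that
$d_\sigma P(\tau)=-m_\sigma(\varphi_\tau)$. Furthermore,
$d^2_\sigma P(\tau,\tau)\ge0$, with equality only if
$\tau=m_\sigma(\varphi_\tau)\,\mathsf w$.
\end{prop}

\textit{Proof.} Write $L=L_\sigma$, and let $\Sigma_n$ be the sum of
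$G_w$ over all $n$-cylinders. By (\ref{eqn:mixing}) and the bounded
variation of $\varphi_\sigma^n$ on $w$,
\begin{equation}\label{eqn:lower}
L^{n+3}1_w\ge c\,G_w\quad\text{on all of }S^1.
\end{equation}
Since $\Sigma_n$ is submultiplicative, we get
$c\,\Sigma_n\le L^n1\le\Sigma_n$, and hence
$\Sigma_{n+m}\ge c\,\Sigma_n\Sigma_m$. Also $\|L^n\|\le C\,\Sigma_n$
by (\ref{eqn:branch}). It follows that $\Sigma_n$, $\|L^n\|$ and all
the values of $L^n1$ lie between $c\lambda^n$ and $C\lambda^n$.

Clearly $r(\sigma)\le\lambda$. Suppose that equality holds. Then for
each $m$ there is an $m$-cylinder $w_m$ with $G_{w_m}\ge\lambda^m$.
Given $n$, for each positive multiple $m<n-k_0$ of $k_0$, join $w_m$
to $w_{n-m-k_0}$ by $k_0$ letters in two different ways. This gives a
pair of $n$-cylinders $w$ with $G_w\ge c\lambda^n$, which differ only
within the inserted block. The blocks for different $m$ are disjoint,
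so these pairs are all distinct. The number of cylinders involved
therefore tends to infinity with $n$, contradicting
$\Sigma_n\le C\lambda^n$.

Thus $\lambda^{-1}L$ is power bounded, with essential spectral radius
less than $1$. Its Ces\`aro means converge in norm to a positive
projection $\Pi$ onto $\ker(L-\lambda)$. Set $u_0:=\Pi1\ge c$ and
$\nu(u):=(\Pi u)(0)$, so that $\nu\circ L=\lambda\nu$. By
right-continuity, a non-zero $u\ge0$ in $\BV$ dominates a positive
multiple of some $1_w$. By (\ref{eqn:lower}), $L^nu$ is then bounded
away from zero for some $n$, and in particular $\nu(u)>0$. We deduce:
\begin{itemize}
\item[$(*)$] if $0\ne u\ge0$ and $Lu\ge\lambda u$, then $Lu=\lambda u$
and $\inf u>0$.
\end{itemize}
Let $u$ be real, with $Lu=\lambda u$ and $\nu(u)=0$. Applying $(*)$ to
the positive parts of $u$ and $-u$ shows that $u=0$. So the eigenspace
is spanned by $u_0$, and power boundedness excludes Jordan blocks.

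Next suppose that $L_{\sigma+i\tau}u=\lambda e^{i\vartheta}u$, with
$u\ne0$. Then $L|u|\ge\lambda|u|$, so by $(*)$ equality holds and
$\omega:=u/|u|\in\BV$. Equality in the triangle inequality means that
\begin{equation}\label{eqn:coboundary}
e^{-i\varphi_\tau}\,\omega=e^{i\vartheta}\,\omega\circ f
\quad\text{at every point.}
\end{equation}
If $\vartheta=0$, multiplying along periodic orbits proves ii). If
$\tau=0$, then by (\ref{eqn:coboundary}) and (\ref{eqn:mixing}) the
oscillation of $\omega$ on every cylinder equals its oscillation on
$S^1$. As $\omega$ has bounded variation, it is constant, and
$e^{i\vartheta}=1$. This completes the proof of i).

The analyticity of $P$ now follows from the perturbation theory of a
simple isolated eigenvalue. Set
$$
\mathcal Lu:=(\lambda u_0)^{-1}L(u_0u),\qquad
m_\sigma(u):=\nu(u_0u)/\nu(u_0).
$$
Then $\mathcal L(u\circ f)=u$ and $m_\sigma\circ\mathcal L=m_\sigma$,
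so $m_\sigma$ is $f$-invariant. Let
$\psi_0:=\varphi_\tau-m_\sigma(\varphi_\tau)$. By i), the series
$v:=\sum_{n\ge1}\mathcal L^n\psi_0$ converges in $\BV$, and
$\psi:=\psi_0+v-v\circ f$ satisfies $\mathcal L\psi=0$. The operator
$u\mapsto\mathcal L(e^{-t\psi}u)$ is conjugate to
$\lambda^{-1}e^{t\,m_\sigma(\varphi_\tau)}L_{\sigma+t\tau}$. Its
leading eigenfunctional, normalized to take the value $1$ on $1$, is
$m_\sigma+O(t)$. Applying this functional to
$\mathcal L(e^{-t\psi})=1+\frac{t^2}2\mathcal L(\psi^2)+O(t^3)$, we
obtain
$$
P(\sigma+t\tau)=P(\sigma)-t\,m_\sigma(\varphi_\tau)
+\frac{t^2}2\,m_\sigma(\psi^2)+O(t^3).
$$
If $m_\sigma(\psi^2)=0$, then $\psi\equiv0$, so
$\tau-m_\sigma(\varphi_\tau)\mathsf w$ has zero length function. It
vanishes by Proposition \ref{prop:integral}. \hfill$\square$

\medskip

To pass from $L_\sigma$ to $Z_n$, we need a classical inequality for
operators between spaces of measures.

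\begin{lem}\label{lem:lattice}
Let $T$ be a bounded operator on $\BV$. Let $u_j\in\BV$ be finitely
many functions with $|du_j|\le\kappa$, for one finite measure
$\kappa$. Let $X_j$ be Borel sets covering no point more than $k$
times. Then
$$
\sum_j|d(Tu_j)|(X_j)\le k\,\|T\|\,\kappa(S^1).
$$
\end{lem}

\textit{Proof.} View $T$ as acting on measures. By continuity, we may
assume that the densities $du_j/d\kappa$ are constant, of modulus at
most $1$, on the sets $F$ of a finite Borel partition. Then all the
measures $|d(Tu_j)|$ are dominated by $\sum_F|T(1_F\kappa)|$, whose
mass is at most $\|T\|\,\kappa(S^1)$. \hfill$\square$

\medskip

We can now prove a locally uniform version of the theorem of
\cite{bk}:

\begin{prop}\label{prop:trace}
Let $\sigma_0\in\cC_{\mathbb C}$ and $\rho>r(\sigma_0)$, and suppose
that $L_{\sigma_0}$ has no eigenvalue of modulus $\rho$. For $\sigma$
near $\sigma_0$, let $\Pi_\sigma$ be the spectral projection of
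$L_\sigma$ for $\{|z|>\rho\}$. Then, uniformly on a neighborhood of
$\sigma_0$,
$$
Z_n(\sigma)=\tr(L_\sigma^n\Pi_\sigma)+O(\rho^n).
$$
\end{prop}

\textit{Proof.} Choose $\rho_1\in(r(\sigma_0),\rho)$ such that
$L_{\sigma_0}$ has no spectrum in $\{\rho_1\le|z|\le\rho\}$. Near
$\sigma_0$, $\Pi_\sigma$ is holomorphic and of constant finite rank.
Let us drop $\sigma$ from the notation and set $R_n:=L^n(1-\Pi)$.
Uniformly near $\sigma_0$, we have $\|R_n\|\le C\rho_1^n$ by Cauchy's
formula for the resolvent, and $r_n\le C\rho_1^n$ by
submultiplicativity.

If $w$ is an $n$-cylinder, $(L^n1_w)(\xi_w)$ vanishes when $w$ is not
cyclic, and equals $e^{-\varphi^n(\xi_w)}$ when $f^n(\xi_w)=\xi_w$. By
Lemma \ref{lem:coding}, at most $2N$ cylinders remain, and each
contributes at most $r_n$ in modulus. Hence
$$
Z_n=\tr(L^nE_n)+O(\rho_1^n)
=\tr(\Pi L^nE_n)+\tr(R_nE_n)+O(\rho_1^n).
$$
Since $\Pi$ has bounded rank and norm, (\ref{eqn:finite-rank}) gives
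$\tr(\Pi L^nE_n)=\tr(\Pi L^n)+O(\rho_1^n)$.

For the second trace, note first that $\tr(R_nE_1)=O(\rho_1^n)$. For
$2\le m\le n$, let $w$ range over the $m$-cylinders, and let $w'$ be
the $(m-1)$-cylinder containing $w$. Then
\begin{align*}
\big|\tr(R_nE_m)-\tr(R_nE_{m-1})\big|
&=\Big|\sum_w\big((R_n1_w)(\xi_w)-(R_n1_w)(\xi_{w'})\big)\Big|\\
&\le\sum_w\big|d(R_{n-m}L^m1_w)\big|(w').
\end{align*}
The sets $w'$ cover each point at most $2N$ times. By
(\ref{eqn:branch}) and Lemma \ref{lem:lattice}, the last sum is at
most $2N\,\|R_{n-m}\|\,r_m\,\kappa'(S^1)\le C\rho_1^n$. Summing over
$m$, we get $\tr(R_nE_n)=O(n\rho_1^n)=O(\rho^n)$. \hfill$\square$

\begin{cor}\label{cor:determinant}
i): The function
$\Delta(z,\sigma):=\exp\big(-\sum_{n\ge1}z^nZ_n(\sigma)/n\big)$,
defined for small $z$, extends holomorphically in both variables to
$\{|z|\,r(\sigma)<1\}$. It vanishes exactly when $1/z$ is an
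eigenvalue of $L_\sigma$.

ii): For $\sigma\in\cC$, the series
$\sum_{\gamma\in\cP}e^{-\ell_\sigma(\gamma)}$ converges if and only if
$P(\sigma)<0$.
\end{cor}

\textit{Proof.} In the notation of Proposition \ref{prop:trace},
\begin{equation}\label{eqn:determinant}
\Delta(z,\sigma)=\det(1-zL_\sigma\Pi_\sigma)\,
\exp\Big(-\sum_{n\ge1}\frac{z^n}n
\big(Z_n(\sigma)-\tr(L_\sigma^n\Pi_\sigma)\big)\Big).
\end{equation}
The right hand side is holomorphic for $|z|<1/\rho$ and $\sigma$ near
$\sigma_0$, and $\rho$ may be taken arbitrarily close to
$r(\sigma_0)$. This proves i).

For real $\sigma$, Propositions \ref{prop:perron} and \ref{prop:trace}
give $Z_n(\sigma)\sim\lambda^n$, with $\lambda=e^{P(\sigma)}$. Since
$e^{-\ell_\sigma(\gamma)}\le r(\sigma)^{|\gamma|}$, proper powers
contribute to $Z_n(\sigma)$ at most
\begin{equation}\label{eqn:powers}
\sum_{j\le n/2}Z_j(\sigma)\,r(\sigma)^{n-j}
\le C\,n\,\big(\lambda\,r(\sigma)\big)^{n/2}.
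\end{equation}
Hence $\sum_{|\gamma|=n}e^{-\ell_\sigma(\gamma)}\sim\lambda^n/n$, and
ii) follows. \hfill$\square$

\section{Proof of Theorem \ref{thm:analytic}}

Let $\mu\in\cU$. By (\ref{eqn:positive}) and the invariance of
$m_\sigma$, we have
\begin{equation}\label{eqn:decreasing}
-d_\sigma P(\mu)=m_\sigma(\varphi_\mu)\ge c>0\qquad(\sigma\in\cC).
\end{equation}
Also $P(0)>0$, because $r(0)=1$. By Corollary \ref{cor:determinant},
$h(\mu)$ is the unique solution of $P(h\mu)=0$, and it is positive. It
is real-analytic on $\cU$ by the analytic implicit function theorem.

Given $\tau\in\cC$, let us differentiate the identity
$P\big(h(\mu+t\tau)\,(\mu+t\tau)\big)=0$ at $t=0$. With
$\sigma:=h\mu$ and $\eta:=h'\mu+h\tau$, the first derivative gives
$m_\sigma(\varphi_\eta)=0$. The second then gives
$$
d^2_\sigma P(\eta,\eta)
=h''\,m_\sigma(\varphi_\mu)+2h'\,m_\sigma(\varphi_\tau)
=-h^2\,(1/h)''\,m_\sigma(\varphi_\mu).
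$$
By Proposition \ref{prop:perron}, $(1/h)''\le0$, and equality forces
$\eta=0$, hence $\tau\in\R\mu$. Conversely, $1/h$ is linear on rays.
This proves i).

Similarly, $\theta(t)$ is the unique solution of
$P(\theta\mu_1+t\mu_2)=0$, and is therefore real-analytic. With
$\sigma:=\theta\mu_1+t\mu_2$ and $\eta:=\theta'\mu_1+\mu_2$, we find
\begin{equation}\label{eqn:theta}
m_\sigma(\varphi_\eta)=0,\qquad
\theta''\,m_\sigma(\varphi_{\mu_1})=d^2_\sigma P(\eta,\eta).
\end{equation}
Thus $\theta''>0$ unless $\eta=0$, which proves ii).

For $\operatorname{Re}s>h(\mu)$ we have
$\zeta_\mu(s)=1/\Delta(1,s\mu)$. By (\ref{eqn:positive}), $r(s\mu)<1$
whenever $\operatorname{Re}s>0$, so Corollary \ref{cor:determinant}
provides the continuation. By (\ref{eqn:determinant}), near $s=h(\mu)$
the function $\Delta(1,s\mu)$ is $1-e^{P(s\mu)}$ times a non-vanishing
holomorphic function, $P$ being extended holomorphically. The pole is
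simple by (\ref{eqn:decreasing}). Finally, if $h(\mu)+it$ is a pole,
then $t\ell_\mu$ takes values in $2\pi\Z$ by Proposition
\ref{prop:perron}, and $t\mu/\pi$ is integral by Proposition
\ref{prop:integral}. \hfill$\square$

\medskip

Corollary \ref{cor:riemannian} follows from Theorem \ref{thm:analytic}
and Proposition \ref{prop:riemannian}.

\section{Proof of Theorem \ref{thm:correlation}}

Set $\ell:=(\ell_{\mu_1},\ell_{\mu_2})$ and $\mathbf e:=(1,1)$. For
$b\in\mathbb C^2$, write $b\cdot\mu:=b_1\mu_1+b_2\mu_2$. The function
$\theta$ is decreasing and strictly convex, with $\theta(0)=1$ and
$\theta(1)=0$. So there is a unique $t_0\in(0,1)$ with
$\theta'(t_0)=-1$. If $a:=(\theta(t_0),t_0)$, then
$M=a\cdot\mathbf e\in(0,1)$. For $\sigma:=a\cdot\mu$ we have
$P(\sigma)=0$, hence $r(\sigma)<1$. By (\ref{eqn:decreasing}) and
(\ref{eqn:theta}),
$$
v:=m_\sigma(\varphi_{\mu_1})=m_\sigma(\varphi_{\mu_2})>0.
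$$

Suppose first that $b\cdot\mu$ is integral and $b\cdot\mathbf e\ne0$.
Then $b\cdot\ell$ takes integer values. If
$\epsilon\,(|b_1|+|b_2|)<1/2$, it follows that
$\mathcal N_\epsilon(x)=0$ whenever $x\,b\cdot\mathbf e\in\frac12+\Z$.
This proves ii).

Assume now the hypothesis of i). Let $\Lambda\subseteq\R^2$ be the
closed subgroup generated by the values of $\ell$, and set
$\Lambda^\perp:=\{\tau\in\R^2:\tau\cdot\Lambda\subseteq2\pi\Z\}$. By
Proposition \ref{prop:integral}, $\Lambda^\perp$ contains no line,
since $\mu_1,\mu_2$ are linearly independent. By the same Proposition
and our hypothesis, $\tau\cdot\mathbf e=0$ for all
$\tau\in\Lambda^\perp$. Thus $\Lambda^\perp$ is discrete, and
$\Lambda$ is either $\R^2$ or a union of equally spaced lines parallel
to $\mathbf e$.

The quadratic form $H(\tau):=d^2_\sigma P(\tau\cdot\mu,\tau\cdot\mu)$
on $\R^2$ is positive definite. Indeed, $H(\tau)=0$ implies
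$\tau\cdot\mu=v\,(\tau\cdot\mathbf e)\,\mathsf w$. As $\mathsf w$ is
integral, this forces $\tau\cdot\mathbf e=0$, and then $\tau=0$.

Consider the positive measures on $\R^2$ given by
$$
\mathfrak m_x:=x^{3/2}\sum_{\gamma\in\cP}\sum_{k\ge1}
\frac1k\,e^{-k\,a\cdot\ell(\gamma)}\,
\delta_{k\ell(\gamma)-x\mathbf e}.
$$

\begin{lem}\label{lem:local-limit}
As $x\rightarrow+\infty$, $\mathfrak m_x$ converges vaguely to a Haar
measure $\mathfrak m$ of $\Lambda$.
\end{lem}

\textit{Proof.} Let $F(y)=\int\psi(\tau)\,e^{-i\tau\cdot y}\,d\tau$,
with $\psi\in C_0^\infty(\R^2)$, and abbreviate
$\sigma_\tau:=(a+i\tau)\cdot\mu$. We have
$|Z_n(\sigma_\tau)|\le Z_n(\sigma)\le C$. Since $F$ decays rapidly and
$|k\ell(\gamma)|\ge c\,k|\gamma|$, the series $\int F\,d\mathfrak m_x$
converges absolutely, and
\begin{equation}\label{eqn:fourier}
x^{-3/2}\int F\,d\mathfrak m_x=\lim_{z\uparrow1}
\int\psi(\tau)\,e^{ix\,\tau\cdot\mathbf e}\,
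\sum_{n\ge1}\frac{z^n}n\,Z_n(\sigma_\tau)\,d\tau.
\end{equation}
We claim that there is $c_0>0$, independent of $\psi$, such that
\begin{equation}\label{eqn:claim}
\int F\,d\mathfrak m_x\longrightarrow
c_0\sum_{\tau\in\Lambda^\perp}\psi(\tau).
\end{equation}
Both $e^{ix\,\tau\cdot\mathbf e}$ and $Z_n(\sigma_\tau)$ are
$\Lambda^\perp$-periodic. By a partition of unity, we may therefore
assume that the support of $\psi$ either avoids $\Lambda^\perp$ or
lies in a small neighborhood of $0$.

In the first case, $\Delta(z,\sigma_\tau)\ne0$ for $z\in[0,1]$ and
$\tau$ near the support of $\psi$. For $z<1$ this holds because the
defining series converges, and for $z=1$ it follows from Corollary
\ref{cor:determinant} and ii) of Proposition \ref{prop:perron}. The
sum in (\ref{eqn:fourier}) is $-\log\Delta(z,\sigma_\tau)$, so it
converges uniformly to a smooth function of $\tau$. Integration by
parts shows that (\ref{eqn:fourier}) is $O(x^{-\infty})$.

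In the second case, Propositions \ref{prop:perron} and
\ref{prop:trace} give $Z_n(\sigma_\tau)=e^{nP(\sigma_\tau)}+O(\rho^n)$
for some $\rho<1$, uniformly for small complex $\tau$. The remainders
add up to a holomorphic function, which again contributes
$O(x^{-\infty})$. Write
$P(\sigma_\tau)=-iv\,\tau\cdot\mathbf e+q(\tau)$, so that
$q(\tau)=-\frac12H(\tau)+O(|\tau|^3)$. We may assume that
$\operatorname{Re}q(\tau)\le-c|\tau|^2$ on the support of $\psi$. Then
$$
\psi(\tau/\sqrt n)\,e^{n\,q(\tau/\sqrt n)}\longrightarrow
\psi(0)\,e^{-H(\tau)/2}
$$
in the Schwartz space, because all derivatives converge locally
uniformly and are bounded by a polynomial times $e^{-c|\tau|^2}$.
After the rescaling $\tau\mapsto\tau/\sqrt n$, the main term of
(\ref{eqn:fourier}) becomes
$$
\sum_{n\ge1}n^{-2}\,\Phi_n\Big(\frac{x-nv}{\sqrt n}\Big),
$$
where $\Phi_n\rightarrow\psi(0)\,\Phi$ in the Schwartz space of $\R$,
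and
$$
\Phi(y):=\int e^{-H(\tau)/2+iy\,\tau\cdot\mathbf e}\,d\tau
$$
is a positive Gaussian. The terms with $|x-nv|>x^{2/3}$ contribute
$O(x^{-\infty})$. In the others $n\sim x/v$, and consecutive values of
$(x-nv)/\sqrt n$ differ by $(1+o(1))\,v^{3/2}x^{-1/2}$. They thus form
a Riemann sum, equal to
$$
x^{-3/2}\Big(v^{1/2}\,\psi(0)\int_\R\Phi(y)\,dy+o(1)\Big).
$$
This proves (\ref{eqn:claim}).

By Poisson summation, the right hand side of (\ref{eqn:claim}) is
$\int F\,d\mathfrak m$ for a Haar measure $\mathfrak m$ of $\Lambda$.
Choose a strictly positive $F_0$ of the type considered, for instance
the convolution of a non-zero non-negative one with a Gaussian.
Applying (\ref{eqn:claim}) to the products of $F_0$ with characters,
we see that the Fourier transforms of the finite measures
$F_0\,\mathfrak m_x$ converge pointwise to that of $F_0\,\mathfrak m$.
The Lemma follows from L\'evy's continuity theorem. \hfill$\square$

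\medskip

For either form of $\Lambda$, the square $(0,\epsilon)^2$ has positive
$\mathfrak m$-measure and $\mathfrak m$-null boundary. Every atom of
$\mathfrak m_x$ in this square has $k|\gamma|\ge cx$. Hence, by
(\ref{eqn:powers}) with $\lambda=1$, the terms with $k\ge2$ give the
square a mass which is exponentially small in $x$. We conclude that
$$
x^{3/2}\,e^{-Mx}\,\mathcal N_\epsilon(x)
=\int_{(0,\epsilon)^2}e^{a\cdot y}\,d\mathfrak m_x(y)+o(1)
\longrightarrow\int_{(0,\epsilon)^2}e^{a\cdot y}\,d\mathfrak m(y)>0,
$$
which is i). \hfill$\square$

\end{document}
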